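\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{lemmaA}{Lemma A}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{2}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\title{Hedgehogs and boojums of the Oseen--Frank energy with unequal elastic constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the three elastic constants of a nematic liquid crystal are equal, its homogeneous point defects are given by rational maps, and a theorem of Brezis, Coron and Lieb identifies those which minimize the energy. No comparable description has been available for unequal constants. We give one when splay and twist are equal and bend is arbitrary, in the interior and at a boundary with tangential or oblique anchoring. With no symmetry assumption, every homogeneous equilibrium solves a nonlinear Cauchy--Riemann equation and is a reparametrized rational map. Every rational map occurs, and an interior defect of degree $\pm1$ is minimizing exactly when it carries no net force. We also prove a Hardy inequality for minimizers with three arbitrary constants. In an explicit range it excludes isolated defects of higher degree and completes the analogue of the Brezis--Coron--Lieb theorem.
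\end{abstract}

Volovik and Lavrentovich \cite{VL} observed that the point defects of a nematic drop depend on the angle which the molecules make with its surface. Normal anchoring produces a hedgehog in the interior, while oblique and tangential anchoring produce boojums on the boundary. Motivated by this experiment, Alama, Bronsard and Colinet \cite{ABC} determined the $\Gamma$-limit of the planar Ginzburg--Landau functional with tangential anchoring. In that model a defect is described, to leading order, by its position and an integer.

This paper concerns the three dimensional defects of the experiment. They have finite energy, and what has to be determined is their shape. We are interested in the case of unequal elastic constants, where the theory of harmonic maps does not apply.

We first describe the variational problem. For a unit vector field $u$ and constants $k_1,k_2,k_3>0$, the Oseen--Frank energy is $E(u)=\int W(u)$, where
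\begin{equation}\label{Frank}
\begin{aligned}
W(u)\coloneqq{}&k_1(\dv u)^2+k_2(u\cdot\curl u)^2+k_3|u\times\curl u|^2\\
&+k_1\bigl(\tr((\nabla u)^2)-(\dv u)^2\bigr).
\end{aligned}
\end{equation}
The last term is a null Lagrangian for all the problems below, so its coefficient is immaterial. If $k_1=k_2$ we may normalize so that $k_1=k_2=1$ and $k_3=k$. Then
\begin{equation}\label{TwoConstant}
W(u)=|\nabla u|^2+(k-1)|(u\cdot\nabla)u|^2 .
\end{equation}

We treat two geometries together.
\begin{itemize}
\item In the \emph{interior case}, $\Sigma\coloneqq\Sp$, $B$ is the open unit ball, and $\bE\coloneqq\R^3$.
\item In the \emph{boundary case}, $\Sigma\coloneqq\Sp\cap\{x_3\ge0\}$, $B$ is the open upper half ball, and $\bE\coloneqq\R^2\times\{0\}$. We fix $\alpha\in(0,\pi)$ and require all fields to take values in the circle $C_\alpha\coloneqq\Sp\cap\{y_3=\cos\alpha\}$ along $\{x_3=0\}$. Tangential anchoring corresponds to $\alpha=\pi/2$.
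\end{itemize}
A \emph{profile} is a smooth map $\varphi\colon\Sigma\to\Sp$ with $\varphi(\partial\Sigma)\subseteq C_\alpha$, and we set $u_\varphi(x)\coloneqq\varphi(x/|x|)$. The profile is an \emph{equilibrium} if $u_\varphi$ is critical for all smooth variations which respect the constraints and have compact support not containing the origin. A \emph{competitor} is a map $v\in W^{1,2}(B;\Sp)$ which equals $\varphi$ on $\Sigma$ and satisfies the anchoring condition. The profile is \emph{minimizing} if $E(u_\varphi,B)\le E(v,B)$ for every competitor.

By a \emph{rational map} we mean a nonconstant holomorphic or antiholomorphic map $R\colon\Sp\to\Sp$, which in the boundary case is required to send $\partial\Sigma$ into $C_\alpha$. The \emph{index} of a boundary profile is the degree of $\varphi\colon\partial\Sigma\to C_\alpha$, both circles being oriented counterclockwise about $e_3$. Borrowing a term from \cite{ABG}, we call a boundary profile \emph{light} if it is a diffeomorphism onto a cap bounded by $C_\alpha$ of area at most $2\pi$.

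For $y,\omega\in\Sp$ and $X\in\R^3$ we define
\begin{equation}\label{Norm}
\begin{gathered}
A(y)\coloneqq I+(k-1)\,y\otimes y,\qquad
N(y,X)\coloneqq\bigl((X\cdot y)^2+k|X\times y|^2\bigr)^{1/2},\\
\xi(y,X)\coloneqq\nabla_XN(y,X)\quad(X\ne0),\qquad
\cJ(\omega,y)X\coloneqq\frac{\bigl(A(y)(\omega\times X)\bigr)^{\top}}{N(y,\omega)},
\end{gathered}
\end{equation}
where $\top$ denotes orthogonal projection onto $T_\omega\Sp$. The map $\cJ(\omega,y)$ is a complex structure on $T_\omega\Sp$. Finally, writing $J\varphi$ for the Jacobian of $\varphi$, we let
\[
\cF(\varphi)\coloneqq\int_\Sigma\xi(\varphi(\omega),\omega)\,|J\varphi(\omega)|\,\dd\omega ,
\]
and we call $\varphi$ \emph{force-free} if $\cF(\varphi)$ is orthogonal to $\bE$.

Our main result is the following.

\begin{theorem}\label{Main}
Let $k_1=k_2=1$ and let $k_3=k>0$ be arbitrary. The following statements hold in the interior case, and in the boundary case for every $\alpha$.
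\begin{enumerate}
\item\label{Classification} For a profile $\varphi$ the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\varphi$ is an equilibrium;
\item with one choice of sign on all of $\Sigma$,
\begin{equation}\label{CR}
\dd\varphi\bigl(\cJ(\omega,\varphi(\omega))X\bigr)=\pm\,\varphi\times\dd\varphi(X)
\qquad\text{for all }X\in T_\omega\Sigma;
\end{equation}
\item $E(u_\varphi,B)\le E(v,B)$ for all competitors which are smooth on $\overline B\setminus\{0\}$.
\end{enumerate}
Every nonconstant equilibrium has the form $\varphi=R\circ\chi$, where $R$ is a rational map and $\chi$ is an orientation preserving diffeomorphism of $\Sigma$. In particular, an interior equilibrium of degree zero is constant.

\item\label{Existence} For every rational map $R$ there is an orientation preserving diffeomorphism $\chi$ of $\Sigma$ such that $R\circ\chi$ is a force-free equilibrium.

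\item\label{Minimality} Every minimizing profile is a force-free equilibrium. Conversely, let $\varphi$ be a force-free equilibrium which has degree $\pm1$ in the interior case, or is light in the boundary case. Then $u_\varphi$ is the unique minimizer of $E$ among all competitors.

\item\label{Examples} There are minimizing boojums of index $+1$ and of index $-1$. For every $\psi\in\R$ there is one whose boundary values are
\begin{equation}\label{Spiral}
\varphi(\cos\theta,\sin\theta,0)=\bigl(\sin\alpha\cos(\theta+\psi),\,\sin\alpha\sin(\theta+\psi),\,\cos\alpha\bigr).
\end{equation}
In the interior there are minimizing profiles $\varphi_\psi$, $0\le\psi\le\pi$, no two of which are related by a symmetry $\varphi\mapsto\pm O\varphi O^{-1}$ with $O\in O(3)$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $k=1$, equation \eqref{CR} is the Cauchy--Riemann equation, and $\cF(\varphi)=0$ is the centre of mass condition of \cite{BCL}. In general, \eqref{CR} says that the graph of $\varphi$ is a pseudo-holomorphic curve in $\Sp\times\Sp$ in the sense of \cite{Gr}. For $k=1$ the family $\varphi_\psi$ is obtained by rotating the values of $x/|x|$. This operation is no longer a symmetry when $k\ne1$, but a continuum of minimizing hedgehogs survives for every $k$.
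\end{remark}

Our second result requires neither homogeneity nor $k_1=k_2$. We write
\[
S\coloneqq\dv u,\qquad T\coloneqq u\cdot\curl u,\qquad b\coloneqq(u\cdot\nabla)u ,
\]
and define the shear $Z\ge0$ by $|\nabla u|^2=\frac12(S^2+T^2+Z^2)+|b|^2$. Let
\[
Q(u)\coloneqq\tfrac12\bigl(m_1S^2+m_2T^2+m_3Z^2\bigr)+m_4|b|^2,
\]
where
\begin{align*}
m_1&\coloneqq\tfrac12(5k_1-2k_2-k_3),& m_2&\coloneqq3k_2-k_1-k_3,\\
m_3&\coloneqq\tfrac14(3k_1+4k_2-3k_3),& m_4&\coloneqq\tfrac12(5k_3-k_1-2k_2).
\end{align*}

\begin{theorem}\label{Hardy}
Let $k_1,k_2,k_3>0$, let $\Omega\subseteq\R^3$ be open, and suppose that $u\in W^{1,2}_{\mathrm{loc}}(\Omega;\Sp)$ minimizes $E$ with respect to compactly supported perturbations.
\begin{enumerate}
\item For every $\zeta\in C_c^\infty(\Omega)$,
\begin{equation}\label{HardyIneq}
\begin{aligned}
\int\zeta^2Q(u)\le\int\Bigl[&4(k_1+k_3)(u\cdot\nabla\zeta)^2+2(k_1+2k_2+k_3)|u\times\nabla\zeta|^2\\
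&+(2k_1-k_2-k_3)\,u\cdot\nabla^2(\zeta^2)u\Bigr].
\end{aligned}
\end{equation}
\item Suppose that all $m_i$ are positive, and set $m\coloneqq\min\{m_1,m_2,m_3\}$,
\[
\lambda\coloneqq\min\{m,\sqrt{mm_4}\},\qquad
\Lambda\coloneqq\max\bigl\{2m_1,\tfrac12(4k_2+3k_3-3k_1)\bigr\}.
\]
Then the degree $d$ of any isolated singularity of $u$ satisfies $|d|\le\Lambda/(2\lambda)$. In particular $|d|\le1$ if $\max k_i<\frac76\min k_i$, or if
\begin{equation}\label{Range}
k_1=k_2\qquad\text{and}\qquad\frac57<\frac{k_3}{k_1}<\frac{15}{11}.
\end{equation}
\item Under \eqref{Range}, a nonconstant zero-homogeneous field on $\R^3$ is a minimizer if and only if its profile is a force-free solution of \eqref{CR} of degree $\pm1$.
\end{enumerate}
\end{theorem}

\begin{remark}
For equal constants \eqref{HardyIneq} reads $\int\zeta^2|\nabla u|^2\le8\int|\nabla\zeta|^2$, which is sharp for $u=x/|x|$.

Several questions are left open. We do not prove that blow-up limits of minimizers are homogeneous, or that singular points are isolated. We also do not decide whether an interior profile with $|d|\ge2$ can be minimizing outside the ranges above, or whether a nonconstant boundary profile which is not light can be minimizing.
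\end{remark}

Three difficulties arise that are absent for harmonic maps.
\begin{enumerate}[label=(\alph*)]
\item The energy of a profile is not conformally invariant, and radial and angular derivatives are coupled. The usual argument with the Hopf differential is therefore unavailable. We integrate the stress tensor to obtain a closed saddle surface, and show that this surface is a point. The last step is a form of Alexandrov's uniqueness theorem \cite{Al}; see also \cite{HNY}.
\item The solutions are not explicit, and the complex structure in \eqref{CR} depends on the unknown. We solve \eqref{CR} and the force condition together by a degree argument, which incorporates the balancing method of Hersch \cite{Her}.
\item Competitors may move the singularity or create new ones. We build from each force-free solution of degree $\pm1$ a null Lagrangian which does not detect singularities. For $x/|x|$ it is the one used by Lin \cite{Lin}. For Theorem \ref{Hardy} we use the shifted projections of Hardt, Kinderlehrer and Lin \cite{HKL2}, and average them against a scale invariant measure for which the result can be computed exactly. Averaging over competitors to bound the degree goes back to \cite{BCL}.
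\end{enumerate}

For equal constants, the minimizing interior profiles were classified in \cite{BCL}. Tangential anchoring was studied by Bronsard, Colinet and Stantejsky \cite{BCS} and by Tai and Yu \cite{TY}, who show that the tangent map at a boojum is half of a hedgehog of degree $\pm1$. For general constants, Hardt, Kinderlehrer and Lin proved partial regularity \cite{HKL1} and a bound on the degree in terms of the constants \cite{HKL2}. Boundary regularity for Dirichlet data is proved in \cite{DFWW}, and constants close to equal can be treated by compactness \cite[Section 6.1]{AL}. We refer to \cite{Ba} for a survey.

Most work on the shape of a defect for unequal constants concerns the single field $x/|x|$; see \cite{Lin,He,Ou} and the recent paper \cite{BL}. The result closest to Theorem \ref{Main} is that of Nguyen \cite{Ng}, who classified the homogeneous equilibria under the assumption of $O(2)$-equivariance. The norm $N$ and the bound of Lemma \ref{Pointwise} go back to the study of line concentration by Giaquinta, Modica and Sou\v{c}ek \cite{GMS}. Quasiconformal maps have been used to describe planar defects in \cite{At}.

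The paper is arranged as follows. Section \ref{Prelim} fixes notation and states the results that we quote. Section \ref{Lemmas} contains four lemmas. Section \ref{ProofMain} proves Theorem \ref{Main}, with one subsection for each part, and Section \ref{ProofHardy} proves Theorem \ref{Hardy}. An integral needed there is evaluated in the Appendix.

\section{Preliminaries}\label{Prelim}

\subsection{Notation}

We write $r=|x|$, $\omega=x/|x|$ and $(\nabla u)_{ij}=\partial_ju^i$. The transpose of a matrix $P$ is $P^t$, and $\dd y$ is the area form of $\Sp$. Until Section \ref{ProofHardy} the energy density is \eqref{TwoConstant}, that is,
\[
W(u)=\tr(A(u)h),\qquad h\coloneqq(\nabla u)^t\nabla u .
\]
Since $N(y,X)^2=k\,X\cdot A(y)^{-1}X$, the function $N(y,\cdot)$ is a Euclidean norm. Hence
\begin{equation}\label{Dual}
\xi(y,X)=\frac{kA(y)^{-1}X}{N(y,X)},\qquad \xi(y,X)\cdot Y\le N(y,Y),
\end{equation}
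with equality if and only if $Y$ is a nonnegative multiple of $X$.

For a unit vector field $v$ we use the field of \cite{BCL},
\[
D(v)\coloneqq\bigl(v\cdot\partial_2v\times\partial_3v,\ v\cdot\partial_3v\times\partial_1v,\ v\cdot\partial_1v\times\partial_2v\bigr).
\]
It satisfies $(\nabla v)D(v)=0$, and $\dv D(v)=0$ wherever $v$ is smooth. For a profile we have $D(u_\varphi)=r^{-2}(J\varphi)\,\omega$.

Replacing $(\varphi,\alpha)$ by $(-\varphi,\pi-\alpha)$ preserves $E$ and $\cF$ and changes the sign in \eqref{CR}. Replacing $\varphi$ by $O\varphi O^{-1}$, where $O\in O(3)$, preserves \eqref{CR} together with its sign, and replaces $\cF$ by $O\cF$.

We will use the theorem of \cite{HKL1}: for all positive constants, a minimizer is real analytic in the interior of its domain, outside a relatively closed set of zero one dimensional Hausdorff measure.

\subsection{Conformal coordinates}\label{Coordinates}

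Let $\gamma=\gamma(\omega,y)$ be the symmetric endomorphism $X\mapsto(A(y)X)^\top$ of $T_\omega\Sp$. Its eigenvalues are $1$ and $1+(k-1)|y^\top|^2=N(y,\omega)^2$. Thus
\[
\cJ X=(\det\gamma)^{-1/2}\gamma(\omega\times X),
\]
which is the positive rotation by $\pi/2$ for the scalar product $X\cdot\gamma^{-1}Y$. Given a profile $\varphi$, let $\sigma_\varphi$ be the smooth metric $\gamma(\omega,\varphi(\omega))^{-1}$ on $\Sigma$. Equation \eqref{CR} says exactly that $\varphi\colon(\Sigma,\sigma_\varphi)\to\Sp$ is holomorphic or antiholomorphic.

We denote by $\mu(\omega,y)$ the Beltrami coefficient of $\cJ(\omega,y)$ relative to the round complex structure. It is smooth in $(\omega,y)$, and $|\mu|\le q_0$ for some $q_0<1$. Let $\mathcal X$ be the Banach space of continuous Beltrami differentials on $\Sigma$, with the supremum norm. We use the following standard facts \cite{AB,AIM}.

\begin{enumerate}[label=(Q\arabic*)]
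\item\label{Q1} If $\nu\in\mathcal X$ and $\|\nu\|<1$, there is a quasiconformal homeomorphism of $\Sigma$ with Beltrami coefficient $\nu$. It is unique up to composition on the left with a conformal automorphism of $\Sigma$. We let $\chi^\nu$ be the one which fixes three given points of the equator.
\item\label{Q2} For $\|\nu\|\le q_1<1$, the maps $\chi^\nu$ and $(\chi^\nu)^{-1}$ are uniformly H\"older continuous, and they depend continuously on $\nu$ in the uniform norm.
\item\label{Q3} If $\nu\in C^{n,\beta}(\Sigma)$, where $n\ge0$ and $0<\beta<1$, then $\chi^\nu$ is a $C^{n+1,\beta}$ diffeomorphism of $\Sigma$.
\end{enumerate}

On the hemisphere, \ref{Q1} and \ref{Q2} follow by reflecting $\nu$ across the equator. For \ref{Q3} one extends $\nu$ to the sphere with the same regularity, solves there, composes with a Riemann map, and applies the Kellogg--Warschawski theorem \cite[Chapter 3]{Po}. The same facts hold on the hemisphere if $\chi^\nu$ is instead normalized to fix the pole and one boundary point.

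\section{Lemmas}\label{Lemmas}

\subsection{A pointwise bound}

\begin{lemma}\label{Pointwise}
If $v\in W^{1,2}_{\mathrm{loc}}$ is a unit vector field, then $W(v)\ge2N(v,D(v))$ almost everywhere.
\end{lemma}

\begin{proof}
At a given point, choose an orthonormal basis $t_1,t_2$ of $v^\perp$ with $t_1\times t_2=v$, and write $\nabla v=t_1\otimes a_1+t_2\otimes a_2$. Then $D(v)=a_1\times a_2$. With $A=A(v)$, whose determinant is $k$, we obtain
\[
W(v)=|A^{1/2}a_1|^2+|A^{1/2}a_2|^2\ge2|A^{1/2}a_1\times A^{1/2}a_2|=2\sqrt k\,|A^{-1/2}D(v)|.
\]
The right-hand side is $2N(v,D(v))$.
\end{proof}

\subsection{Stress}

Let $\varphi$ be a profile and $u=u_\varphi$. For $e\in\bE$ we set
\[
V_e\coloneqq W(u)\,e-2A(u)he .
\]
If $\zeta\in C_c^\infty(\R^3)$ and $t$ is small, then $\Phi_t(x)=x+t\zeta(x)e$ is a diffeomorphism. In the boundary case it preserves $x_3$. Hence $u\circ\Phi_t^{-1}$ satisfies the constraints, and a change of variables gives
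\begin{equation}\label{Inner}
\frac{\dd}{\dd t}\Big|_{t=0}E(u\circ\Phi_t^{-1})=\int V_e\cdot\nabla\zeta ,
\end{equation}
the energy being taken over a ball or half ball containing the support of the variation.

Since $h\omega=0$, on $\Sigma$ we may regard $h$ as an endomorphism of $T\Sigma$. It is the pullback of the round metric by $\varphi$. With $\gamma=\gamma(\omega,\varphi(\omega))$, we define an endomorphism of $T\Sigma$ by
\[
L\coloneqq W(u)I-2\gamma h .
\]

\begin{lemma}\label{Stress}
Let $\varphi$ be a profile.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $|L|^2\le-2\max\{k,k^{-1}\}\det L$.
\item If $\varphi$ is an equilibrium and $e\in\bE$, then the vector field $Le^\top$ is divergence free on $\Sigma$ and tangent to $\partial\Sigma$.
\item The map $\varphi$ is weakly conformal for $\sigma_\varphi$ if and only if $L=0$. In that case, on $\Sigma$,
\begin{equation}\label{OnShell}
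W(u)=2N(\varphi,\omega)|J\varphi|,\qquad V_e=2|J\varphi|\,\bigl(\xi(\varphi,\omega)\cdot e\bigr)\,\omega .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $\tr(\gamma h)=W$, the matrix $L'=\gamma^{-1/2}L\gamma^{1/2}=WI-2\gamma^{1/2}h\gamma^{1/2}$ is symmetric and has trace zero. Thus $|L'|^2=-2\det L$. The ratio of the eigenvalues of $\gamma$ is at most $\max\{k,k^{-1}\}$, and the estimate follows.

(b) The integral in \eqref{Inner} vanishes for all $\zeta\in C_c^\infty(\R^3\setminus\{0\})$. Therefore $\dv V_e=0$ away from the origin, and in the boundary case $V_e\cdot e_3=0$ on $\{x_3=0\}$. The field $V_e$ is homogeneous of degree $-2$, so its radial part is divergence free by itself. Its tangential part on $\Sigma$ is $Le^\top$, which proves (b).

(c) Weak conformality means that $h$ is a scalar multiple of $\gamma^{-1}$. The multiple must be $W/2$, because $\tr(\gamma h)=W$. This is the condition $L=0$.

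Assume that it holds. Taking determinants gives $|J\varphi|=W/(2N)$. Let $Y=\gamma^{-1}e^\top\in T_\omega\Sigma$. Then $V_e=W(e-AY)$, and $e-AY$ has no tangential part, so $e-AY=s\omega$ for some $s\in\R$. Taking the scalar product with $A^{-1}\omega$ and using \eqref{Dual}, we find
\[
s=\frac{e\cdot A^{-1}\omega}{\omega\cdot A^{-1}\omega}=\frac{\xi(\varphi,\omega)\cdot e}{N(\varphi,\omega)} .
\]
This proves \eqref{OnShell}.
\end{proof}

\subsection{Rigidity}

The interior case of the next lemma is a version of the theorem in \cite{Al,HNY}. We include a proof.

\begin{lemma}\label{Rigidity}
Let $L$ be a smooth endomorphism of $T\Sigma$ with $|L|^2\le-C\det L$ for some $C>0$. Suppose that, for every $e\in\bE$, the field $Le^\top$ is divergence free and tangent to $\partial\Sigma$. Then $L=0$.
\end{lemma}

\begin{proof}
As $\Sigma$ is simply connected, for each $e\in\bE$ there is a smooth function $F_e$ with
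\[
\nabla F_e=\omega\times Le^\top .
\]
For $e,e'\in\bE$, the Jacobian of $(F_e,F_{e'})\colon\Sigma\to\R^2$ is
\begin{equation}\label{PairJacobian}
\omega\cdot\bigl(Le^\top\times Le'^\top\bigr)=\bigl(\omega\cdot(e\times e')\bigr)\det L .
\end{equation}

In the boundary case, $F_{e_1}$ and $F_{e_2}$ are constant on $\partial\Sigma$. By Stokes' theorem and \eqref{PairJacobian} we have $\int_\Sigma\omega_3\det L=0$. Since $\det L\le0$, it follows that $\det L=0$, and so $L=0$.

In the interior case, fix a unit vector $e$. We claim that $F_e$ attains its maximum or its minimum at the point $\omega=e$. We may assume that $F_e$ is not constant. Given $\omega_0\ne\pm e$, choose a unit vector $e'\perp e$ with $\omega_0\cdot(e\times e')<0$. By \eqref{PairJacobian} and the hypothesis on $L$, the map $(F_e,F_{e'})$ is quasiregular on a small disc about $\omega_0$. A quasiregular map of a disc is constant or open \cite[Chapter 5]{AIM}. Thus, if $F_e$ has a maximum at $\omega_0$, it is constant near $\omega_0$.

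The set of maximum points in $\Sp\setminus\{\pm e\}$ is therefore both open and closed in this connected set, and so it is empty. The same holds for minimum points. The maximum and the minimum are then attained at the two points $\pm e$, which proves the claim.

At $\omega=e$ the field $e^\top=e-(e\cdot\omega)\omega$ vanishes, and its derivative is $-I$. The Hessian of $F_e$ at this point is therefore $X\mapsto-e\times L(e)X$, whose determinant is $\det L(e)$. By the claim the Hessian is semidefinite, so $\det L(e)\ge0$. Hence $L(e)=0$, and $e$ was arbitrary.
\end{proof}

\subsection{Null Lagrangians}

\begin{lemma}\label{Null}
Let $\eta\colon\Sp\to\R^3$ be smooth, with $\int_{\Sp}\eta\,\dd y=0$. In the boundary case, assume also that $\int_K\eta_1\,\dd y=\int_K\eta_2\,\dd y=0$, where $K$ is a cap bounded by $C_\alpha$. Then, for every profile $\varphi$ and every competitor $v$,
\[
\int_B\eta(v)\cdot D(v)=\int_B\eta(u_\varphi)\cdot D(u_\varphi).
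\]
\end{lemma}

\begin{proof}
There are smooth $1$-forms $\theta_i$ on $\Sp$ with $\dd\theta_i=\eta_i\,\dd y$. In the boundary case we have $\int_{C_\alpha}\theta_i=0$ for $i=1,2$. After subtracting exact forms, we may therefore assume that $\theta_1$ and $\theta_2$ pull back to zero on $C_\alpha$.

Let $\Pi$ be a smooth retraction of a neighbourhood of $\Sp$ onto $\Sp$. In the boundary case we choose it to send the points of the plane $\mathcal P=\{y_3=\cos\alpha\}$ into $C_\alpha$. This is achieved by retracting along a vector field which is transverse to $\Sp$ and horizontal near $C_\alpha$. Multiplying $\Pi^*\theta_i$ by a cutoff equal to $1$ near $\Sp$, we obtain compactly supported forms $\Theta_i$ on $\R^3$. The forms $\Theta_1$ and $\Theta_2$ pull back to zero on $\mathcal P$. For any unit vector field $w\in W^{1,2}$ we have, almost everywhere,
\[
\eta(w)\cdot D(w)\,\dd x=\sum_{i=1}^3w^*(\dd\Theta_i)\wedge\dd x_i .
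\]

Write $u=u_\varphi$, and extend $v$ by $u$ outside $B$. In the boundary case, extend both maps to $\R^3$ by reflecting the domain across $\{x_3=0\}$ and the values across $\mathcal P$. Convolution with a radial kernel gives smooth $\R^3$-valued maps $u_\varepsilon$ and $v_\varepsilon$ which agree near $\{|x|=2\}$. In the boundary case they send $\{x_3=0\}$ into $\mathcal P$. By Stokes' theorem,
\[
\int_{2B}\bigl(v_\varepsilon^*\dd\Theta_i-u_\varepsilon^*\dd\Theta_i\bigr)\wedge\dd x_i
=\int_{\partial(2B)}\bigl(v_\varepsilon^*\Theta_i-u_\varepsilon^*\Theta_i\bigr)\wedge\dd x_i=0 .
\]
Indeed, on the flat part of the boundary the pullbacks of $\Theta_1$, $\Theta_2$ and $\dd x_3$ all vanish. The integrands on the left are quadratic in the gradient, with bounded continuous coefficients. We may therefore let $\varepsilon\to0$, using strong convergence in $W^{1,2}$.
\end{proof}

Since $(\dv v)^2-\tr((\nabla v)^2)=2v\cdot D(v)$, the choice $\eta(y)=y$ justifies our assertion about the last term of \eqref{Frank}.

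\section{Proof of Theorem \ref{Main}}\label{ProofMain}

\subsection{Proof of Classification}

\subsubsection*{Step 1:}
We show that (i) implies (ii). If $\varphi$ is an equilibrium, Lemmas \ref{Stress} and \ref{Rigidity} give $L=0$. Thus $\varphi$ is weakly conformal for $\sigma_\varphi$, and it remains to show that its orientation cannot change.

On a small disc in the interior of $\Sigma$, choose an isothermal coordinate $z$ for $\sigma_\varphi$. Let $w(z)$ represent $\varphi$ in a holomorphic chart of $\Sp$. Weak conformality means that $w_z\overline{w_{\bar z}}=0$. Hence $w$ is holomorphic on the open set $\{w_z\ne0\}$, and the continuous function $w_z$ is holomorphic off its zero set. By Rad\'o's theorem \cite[Chapter 12]{Ru}, such a function is holomorphic on the whole disc. Either $w_z\equiv0$, or its zeros are isolated and $w_{\bar z}\equiv0$.

It follows that $\varphi$ is locally holomorphic or antiholomorphic. In particular it is real analytic in isothermal coordinates, and by connectedness one alternative holds throughout $\Sigma$. This is \eqref{CR}.

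\subsubsection*{Step 2:}
We show that (ii) implies (iii). We may assume that the sign in \eqref{CR} is positive, so that $J\varphi\ge0$. By \eqref{OnShell},
\begin{equation}\label{ConeEnergy}
E(u_\varphi,B)=2\int_\Sigma N(\varphi,\omega)\,J\varphi .
\end{equation}
Let $v$ be a competitor which is smooth on $\overline B\setminus\{0\}$. Using $\dv D(v)=0$ and $(\nabla v)D(v)=0$, and then \eqref{Dual} and Lemma \ref{Pointwise}, we obtain
\[
\dv\bigl(N(v,x)D(v)\bigr)=\xi(v,x)\cdot D(v)\le N(v,D(v))\le\tfrac12W(v).
\]
We integrate over $B\cap\{|x|>r\}$. On $\Sigma$ we have $D(v)\cdot\omega=J\varphi$. On the flat boundary we have $D(v)\cdot e_3=0$, since $v$ takes values in a curve there. Therefore
\[
E(v,B)\ge2\int_\Sigma N(\varphi,\omega)\,J\varphi-Cr\int_{r\Sigma}|\nabla v|^2 .
\]
As $v\in W^{1,2}$, the last term tends to zero along a sequence $r\to0$. With \eqref{ConeEnergy}, this proves (iii).

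Finally, (iii) implies (i), because the support of a variation can be brought inside the unit ball by scaling.

\subsubsection*{Step 3:}
Let $\varphi$ be a nonconstant solution of \eqref{CR}, and put $\nu=\mu(\cdot,\varphi)$. By \ref{Q3}, $\chi=\chi^\nu$ is a smooth diffeomorphism of $\Sigma$, and it is conformal from $\sigma_\varphi$ to the round metric. Hence $R=\varphi\circ\chi^{-1}$ is holomorphic or antiholomorphic. In the boundary case $R$ sends the equator into the circle $C_\alpha$, and it extends to $\Sp$ by Schwarz reflection. A rational map has nonzero degree on $\Sp$, so part \ref{Classification} is proved.

\subsection{Proof of Existence}

\subsubsection*{Step 1:}
We write \eqref{CR} and the force condition as one equation. For $a\in\bE$ with $|a|<1$, let
\[
M_a(p)\coloneqq a+(1-|a|^2)\frac{p+a}{|p+a|^2}.
\]
This is an orientation preserving conformal automorphism of $\Sigma$. Fix $q_1\in(q_0,1)$, and let $P_\bE$ be the orthogonal projection onto $\bE$. For $\nu\in\mathcal X$ with $\|\nu\|\le q_1$ we define
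\begin{align*}
\varphi_{\nu,a}&\coloneqq R\circ M_a^{-1}\circ\chi^\nu,\\
f(\nu,a)&\coloneqq P_\bE\int_\Sigma\xi\bigl(R(p),(\chi^\nu)^{-1}(M_a(p))\bigr)\,|JR(p)|\,\dd p .
\end{align*}
By \ref{Q2}, both depend continuously on $(\nu,a)$.

It suffices to solve
\begin{equation}\label{System}
\nu=\mu(\cdot,\varphi_{\nu,a}),\qquad f(\nu,a)=0 .
\end{equation}
Indeed, the first equation and \ref{Q2} show that $\nu$ is H\"older continuous. Repeated use of \ref{Q3} then shows that $\nu$ is smooth and that $\chi\coloneqq M_a^{-1}\circ\chi^\nu$ is a smooth diffeomorphism. Its Beltrami coefficient is $\mu(\cdot,R\circ\chi)$, so $R\circ\chi$ solves \eqref{CR}. The substitution $p=\chi(\omega)$ gives $P_\bE\cF(R\circ\chi)=f(\nu,a)=0$.

\subsubsection*{Step 2:}
We find the behaviour of $f$ as $|a|\to1$. The number of preimages of $y$ under $R|_\Sigma$ is almost everywhere constant on $\Sp$ in the interior case, and on each component of $\Sp\setminus C_\alpha$ in the boundary case. Also $N(Oy,OX)=N(y,X)$ for every rotation $O$. By the area formula there is thus a constant $c>0$ with
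\[
\int_\Sigma N(R(p),X)\,|JR(p)|\,\dd p=c|X|\qquad\text{for all }X\in\bE .
\]
Differentiating within $\bE$ gives
\[
P_\bE\int_\Sigma\xi(R(p),X)\,|JR(p)|\,\dd p=cX\qquad\text{for }X\in\bE,\ |X|=1 .
\]
As $|a|\to1$, we have $|M_a(p)-a/|a||\to0$ uniformly for $p$ at any fixed positive distance from $-a/|a|$. The maps $(\chi^\nu)^{-1}$ are equicontinuous and preserve $\Sigma\cap\bE$, and $\xi$ is bounded. It follows that
\[
\sup_{\|\nu\|\le q_1}\bigl|f(\nu,a)-c\,(\chi^\nu)^{-1}(a/|a|)\bigr|\longrightarrow0\qquad\text{as }|a|\to1 .
\]
Since $\chi^0$ is the identity, we can choose $s\in(0,1)$ so that
\begin{equation}\label{Outward}
f(\nu,a)\ne0\quad\text{and}\quad f(0,a)\cdot a>0\qquad\text{whenever }|a|=s,\ \|\nu\|\le q_1 .
\end{equation}

\subsubsection*{Step 3:}
On the closure of $\mathcal O\coloneqq\{\|\nu\|<q_1\}\times\{|a|<s\}\subseteq\mathcal X\times\bE$, consider
\[
H_t(\nu,a)\coloneqq\bigl(\nu-t\mu(\cdot,\varphi_{\nu,a}),\ f(t\nu,a)\bigr),\qquad0\le t\le1 .
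\]
By \ref{Q2} and the Arzel\`a--Ascoli theorem, this is a homotopy of compact perturbations of the identity. It has no zero with $\|\nu\|=q_1$, because $|\mu|\le q_0$. It has no zero with $|a|=s$, by \eqref{Outward}.

The map $H_0(\nu,a)=(\nu,f(0,a))$ has Leray--Schauder degree $1$ on $\mathcal O$, again by \eqref{Outward}. Hence $H_1$ has a zero, which is a solution of \eqref{System}. This proves part \ref{Existence}.

\subsection{Proof of Minimality}

\subsubsection*{Step 1:}
A minimizing profile is an equilibrium by part \ref{Classification}. We apply \eqref{Inner} with a radial function $\zeta$ which is supported in the unit ball and equals $1$ near the origin. By minimality and \eqref{OnShell},
\[
0=\int_BV_e\cdot\nabla\zeta=-\int_\Sigma V_e\cdot\omega=-2\,e\cdot\cF(\varphi)\qquad\text{for all }e\in\bE .
\]
Thus $\varphi$ is force-free.

\subsubsection*{Step 2:}
Conversely, let $\varphi$ be as in part \ref{Minimality}. We may assume that the sign in \eqref{CR} is positive. Then $\varphi$ is an orientation preserving diffeomorphism of $\Sigma$ onto a set $K$. In the interior case $K=\Sp$, since $R$ is a M\"obius map. In the boundary case $K$ is a cap of area at most $2\pi$.

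Let $\mathcal A$ be the convex set of smooth maps $\eta\colon\Sp\to\R^3$ such that
\begin{equation}\label{Calibration}
\eta(y)\cdot Y\le N(y,Y)\ \text{ for all }y,Y,\qquad
\eta(y)=\xi(y,\varphi^{-1}(y))\ \text{ for }y\in K .
\end{equation}
Every $\eta\in\mathcal A$ satisfies $\int_K\eta\,\dd y=\cF(\varphi)$, which is orthogonal to $\bE$. We claim that some $\eta\in\mathcal A$ has $\int_{\Sp}\eta\,\dd y=0$. In the interior case this is immediate from \eqref{Dual}.

In the boundary case, extend $\varphi^{-1}$ to a smooth $\Sp$-valued map on a neighbourhood of $K$. Let $0\le\beta\le1$ be a cutoff supported in that neighbourhood and equal to $1$ on $K$. For any $X\ne0$, the map
\[
\eta(y)=\beta(y)\,\xi(y,\varphi^{-1}(y))+(1-\beta(y))\,\xi(y,X)
\]
belongs to $\mathcal A$. Letting the support of $\beta$ shrink to $K$, we obtain
\begin{align*}
\sup_{\eta\in\mathcal A}X\cdot\int_{\Sp}\eta\,\dd y
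&\ge\int_KX\cdot\xi(y,\varphi^{-1}(y))\,\dd y+\int_{\Sp\setminus K}N(y,X)\,\dd y\\
&>-\int_KN(y,X)\,\dd y+\int_{-K}N(y,X)\,\dd y=0 .
\end{align*}
Here we used that $-K\subseteq\Sp\setminus K$ up to a null set, and that $N$ is even in $y$. The inequality is strict by the equality case of \eqref{Dual}, since $\varphi^{-1}(y)=-X/|X|$ for at most one $y$.

The convex set $\{\int_{\Sp}\eta\,\dd y:\eta\in\mathcal A\}\subseteq\R^3$ is therefore contained in no closed half-space whose boundary passes through the origin. Hence it contains the origin, and the claim is proved.

\subsubsection*{Step 3:}
The map $\eta$ found in Step 2 satisfies the hypotheses of Lemma \ref{Null}. For any competitor $v$, Lemma \ref{Pointwise}, \eqref{Calibration}, Lemma \ref{Null} and \eqref{ConeEnergy} give
\begin{align*}
E(v,B)\ge2\int_B\eta(v)\cdot D(v)&=2\int_B\eta(u_\varphi)\cdot D(u_\varphi)\\
&=2\int_\Sigma N(\varphi,\omega)\,J\varphi=E(u_\varphi,B).
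\end{align*}

Suppose that equality holds, and extend $v$ by $u_\varphi$ to $2B$. By scaling, $u_\varphi$ is a minimizer in $2B$. So is $v$, which has the same energy and boundary values. By \cite{HKL1}, both maps are real analytic outside a relatively closed set of zero length, and the complement of such a set in $2B$ is connected. They agree on $2B\setminus\overline B$, so $v=u_\varphi$. This proves part \ref{Minimality}.

\subsection{Construction of the Examples}

By the symmetry $\varphi\mapsto-\varphi$ we may assume that $\alpha\le\pi/2$. We use the stereographic coordinate $z=(y_1+iy_2)/(1+y_3)$, in which the hemisphere is $\{|z|\le1\}$ and $C_\alpha=\{|z|=\tan(\alpha/2)\}$.

\subsubsection*{Step 1:}
Part \ref{Existence}, applied to $R(z)=\tan(\alpha/2)\,z$ and to $R(z)=\tan(\alpha/2)\,\bar z$, gives light force-free equilibria of index $+1$ and $-1$. They are minimizing by part \ref{Minimality}.

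To obtain \eqref{Spiral}, take $R(z)=e^{i\psi}\tan(\alpha/2)\,z$, and normalize $\chi^\nu$ to fix $0$ and $1$. Let $\mathcal K$ be the closed convex set of those $\nu\in\mathcal X$ with $\|\nu\|\le q_0$ which are invariant under rotations about $e_3$. For $\nu\in\mathcal K$, the uniqueness in \ref{Q1} gives
\[
\chi^\nu(\tau z)=j(\tau)\chi^\nu(z)\qquad\text{for }|\tau|=1 ,
\]
where $j$ is a homomorphism of the unit circle. Taking $z=1$ shows that $j$ is also an orientation preserving homeomorphism, so $j(\tau)=\tau$. Thus $\chi^\nu$ commutes with rotations and is the identity on the equator.

It follows that $\nu\mapsto\mu(\cdot,R\circ\chi^\nu)$ maps $\mathcal K$ into itself. It is continuous with relatively compact image, so it has a fixed point by Schauder's theorem. As before, $\varphi=R\circ\chi^\nu$ is a smooth solution of \eqref{CR}. It is light and satisfies \eqref{Spiral}. The vector $\cF(\varphi)$ is invariant under rotations about $e_3$, so $\varphi$ is force-free, and hence minimizing.

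\subsubsection*{Step 2:}
Take $\alpha=\pi/2$ in the last construction, and let $O_0=\operatorname{diag}(1,1,-1)$. We extend the profile to $\Sp$ by $\varphi_\psi(O_0\omega)=O_0\varphi_\psi(\omega)$. The result is a bi-Lipschitz homeomorphism which solves \eqref{CR}, with the positive sign, on both hemispheres. It is therefore quasiconformal with the Lipschitz Beltrami coefficient $\mu(\cdot,\varphi_\psi)$. By \ref{Q1} and repeated use of \ref{Q3}, it is smooth. The vector $\cF(\varphi_\psi)$ is fixed by $O_0$ and by rotations about $e_3$, so it vanishes. By part \ref{Minimality}, $\varphi_\psi$ is minimizing.

Suppose that $\varphi_{\psi'}=\pm O\varphi_\psi O^{-1}$. Comparing degrees shows that the sign is positive. If $Oe_3=\pm e_3$, then comparing $\varphi(\omega)\cdot\omega$ on the equator gives $\cos\psi=\cos\psi'$. Otherwise $\varphi_{\psi'}$ commutes with the rotations about two different axes, and hence with all rotations. Both profiles are then the identity, and again $\cos\psi=\cos\psi'$. This completes the proof of Theorem \ref{Main}. \qed

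\section{Proof of Theorem \ref{Hardy}}\label{ProofHardy}

\subsection{Proof of the Hardy Inequality}

Let $W_0$ be the sum of the first three terms of \eqref{Frank}. Let $E_0$ be its integral over a relatively compact open subset of $\Omega$ containing the support of $\zeta$. Since the omitted term is a null Lagrangian, $u$ also minimizes $E_0$ under compactly supported perturbations. We set $\rho=\zeta^2$.

\subsubsection*{Step 1:}
For $a\in\R^3$ we define
\[
v_a\coloneqq\frac{u-\rho a}{|u-\rho a|}.
\]
For each $R_0>0$, the integral $\int_{|a|<R_0}|y-ta|^{-2}\,\dd a$ is bounded uniformly in $y\in\Sp$ and $t\ge0$. By Fubini's theorem, for almost every $a$ the field $u-\rho a$ is nonzero almost everywhere and $|\nabla(u-\rho a)|/|u-\rho a|\in L^2_{\mathrm{loc}}$. Replacing the denominator of $v_a$ by $(|u-\rho a|^2+\delta)^{1/2}$ and letting $\delta\to0$, we see that $v_a\in W^{1,2}_{\mathrm{loc}}$ for such $a$. As $v_a=u$ outside the support of $\zeta$, minimality gives
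\begin{equation}\label{Average}
\int_{\R^3}\bigl[E_0(v_a)+E_0(v_{-a})-2E_0(u)\bigr]\frac{\dd a}{|a|^4}\ge0 .
\end{equation}

Almost everywhere on $\{\rho=0\}$ we have $v_a=u$ and $\nabla v_a=\nabla u$. On $\{\rho>0\}$ we set
\[
g\coloneqq-\frac{\nabla\rho}{\rho},\qquad G\coloneqq\rho\,\nabla(u/\rho)=\nabla u+u\otimes g .
\]
There $v_a$ is the normalization of $u/\rho-a$, so $\nabla v_a=(I-v_a\otimes v_a)G/|u-\rho a|$. Hence
\[
W_0(v_a)=f_G(u-\rho a),\qquad f_G(V)\coloneqq|V|^{-2}w_G(V/|V|),
\]
where, for $v\in\Sp$,
\begin{equation}\label{Quartic}
w_G(v)\coloneqq k_1(\tr G-v\cdot Gv)^2+k_2(v\cdot c)^2+k_3\bigl(|Gv|^2-(v\cdot Gv)^2\bigr)
\end{equation}
and $c=(G_{32}-G_{23},\,G_{13}-G_{31},\,G_{21}-G_{12})$.

The function $w_G$ is an even polynomial of degree at most four. For such a function $w$, with expansion $w=Y_0+Y_2+Y_4$ in spherical harmonics, we put
\[
\mathcal Lw\coloneqq Y_2+\tfrac{15}{8}Y_4 .
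\]
By scaling and Lemma A of the Appendix,
\[
\int_{\R^3}\bigl[f_G(u+\rho a)+f_G(u-\rho a)-2f_G(u)\bigr]\frac{\dd a}{|a|^4}=-\frac{3\pi^3}{2}\,\rho\,(\mathcal Lw_G)(u).
\]
The integral of the absolute value of the integrand is at most
\[
C\rho|G|^2=C\bigl(\zeta^2|\nabla u|^2+4|\nabla\zeta|^2\bigr),
\]
which is integrable in $x$. We may therefore exchange the integrals in \eqref{Average}, and we conclude that
\begin{equation}\label{Averaged}
\int_{\{\rho>0\}}\rho\,(\mathcal Lw_G)(u)\le0 .
\end{equation}

\subsubsection*{Step 2:}
We compute $(\mathcal Lw_G)(u)$. At a given point, choose a positively oriented orthonormal frame in which $u=e_3$, and write $g=(g_\perp,g_\parallel)$. Then
\[
G=\begin{pmatrix}P&b\\ g_\perp^t&g_\parallel\end{pmatrix},\qquad
\begin{aligned}
&S=P_{11}+P_{22},\qquad T=P_{21}-P_{12},\\
&Z^2=(P_{11}-P_{22})^2+(P_{12}+P_{21})^2 .
\end{aligned}
\]
Let $G_0=G-\frac13(\tr G)I$, let $M$ be the symmetric part of $G_0$, and let $q(v)=v\cdot Mv$. The three terms of \eqref{Quartic} are $k_1$, $k_2$ and $k_3$ times
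\[
w_1=\bigl(\tfrac23\tr G-q\bigr)^2,\qquad w_2=(v\cdot c)^2,\qquad w_3=|G_0v|^2-q^2 .
\]
On a quadratic form, $\mathcal L$ acts by subtracting the mean value. To treat $q^2$, we note that $(\Delta_{\Sp}+20)q^2=8|Mv|^2$. Its components of degrees zero and two are therefore
\[
Y_0=\tfrac2{15}|M|^2,\qquad Y_2=\tfrac47\bigl(|Mv|^2-\tfrac13|M|^2\bigr),
\]
and so
\[
\mathcal L(q^2)=\tfrac{15}8q^2-\tfrac12|Mv|^2-\tfrac1{12}|M|^2 .
\]

At $v=e_3$ we have $q=\frac13(2g_\parallel-S)$ and $v\cdot c=T$. Moreover,
\begin{align*}
|Me_3|^2&=q^2+\tfrac14|b+g_\perp|^2,& |M|^2&=\tfrac32q^2+\tfrac12|b+g_\perp|^2+\tfrac12Z^2,\\
|G_0e_3|^2&=q^2+|b|^2,& |G_0|^2&=\tfrac32q^2+|b|^2+|g_\perp|^2+\tfrac12(T^2+Z^2),
\end{align*}
and $|c|^2=T^2+|b-g_\perp|^2$. At this point, then, $\mathcal L(q^2)=\frac54q^2-\frac16|b+g_\perp|^2-\frac1{24}Z^2$, and
\begin{align*}
3\mathcal Lw_1&=\tfrac74S^2-\tfrac18Z^2-3Sg_\parallel-g_\parallel^2-\tfrac12|b+g_\perp|^2,\\
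3\mathcal Lw_2&=2T^2-|b-g_\perp|^2,\\
3\mathcal Lw_3&=\tfrac52|b|^2-\tfrac14S^2-\tfrac12T^2-\tfrac38Z^2+Sg_\parallel+b\cdot g_\perp-g_\parallel^2-\tfrac12|g_\perp|^2 .
\end{align*}

\subsubsection*{Step 3:}
In the sense of distributions,
\[
\dv(Su-b)=S^2-\tr((\nabla u)^2)=\tfrac12(S^2+T^2-Z^2).
\]
Testing with $\rho$ shows that $\int_{\{\rho>0\}}\rho\,\mathcal N=0$, where
\[
\mathcal N\coloneqq\tfrac12(S^2+T^2-Z^2)-Sg_\parallel+b\cdot g_\perp .
\]
Collecting terms from Step 2, we find
\begin{align*}
3(\mathcal Lw_G)(u)-(k_1+k_2)\mathcal N={}&Q(u)-(2k_1-k_2-k_3)\,g\cdot(Su+b)\\
&-(k_1+k_3)g_\parallel^2-\tfrac12(k_1+2k_2+k_3)|g_\perp|^2 .
\end{align*}
We multiply by $\rho$, integrate, and use \eqref{Averaged}. We have $\rho g_\parallel^2=4(u\cdot\nabla\zeta)^2$ and $\rho|g_\perp|^2=4|u\times\nabla\zeta|^2$. Since $Su+b=\dv(u\otimes u)$, we also have
\[
\int_{\{\rho>0\}}\rho\,g\cdot(Su+b)=-\int\nabla\rho\cdot\dv(u\otimes u)=\int u\cdot(\nabla^2\rho)u .
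\]
This proves \eqref{HardyIneq}.

\subsection{Proof of the Degree Bound}

\subsubsection*{Step 1:}
Suppose that $u$ is smooth on $\{0<|x|\le r_0\}$ and has degree $d$ about the origin. Lemma \ref{Pointwise}, applied with $k=m_4/m$, gives
\[
Q(u)\ge m\bigl(|\nabla u|^2-|b|^2\bigr)+m_4|b|^2\ge2\lambda|D(u)| .
\]
In addition, $\int_{\{|x|=r\}}|D(u)|\ge4\pi|d|$ for $0<r\le r_0$.

We take $\zeta=r^{-1/2}\beta(\log r)$, where $\beta\in C_c^\infty((-\infty,\log r_0))$ equals $1$ on an interval of length $\ell$. We choose $\beta$ to be supported in an interval of length $\ell+2$ and bounded in $C^2$ independently of $\ell$. The left-hand side of \eqref{HardyIneq} is then at least $8\pi\lambda|d|\,\ell$.

On the interval where $\beta=1$ we have $\nabla\zeta=-\frac12r^{-3/2}\omega$ and $\nabla^2(\zeta^2)=r^{-3}(3\,\omega\otimes\omega-I)$. With $t=(u\cdot\omega)^2$, the integrand on the right of \eqref{HardyIneq} is there equal to
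\[
r^{-3}\Bigl[(5k_1-2k_2-k_3)\,t+\tfrac12(4k_2+3k_3-3k_1)(1-t)\Bigr]\le\Lambda r^{-3}.
\]
On the two remaining shells it is at most $Cr^{-3}$. Hence $8\pi\lambda|d|\,\ell\le4\pi\Lambda\ell+C$, and letting $\ell\to\infty$ gives $|d|\le\Lambda/(2\lambda)$.

\subsubsection*{Step 2:}
We check that all $m_i$ are positive and that $\Lambda<4\lambda$ in the stated ranges. Since $\lambda\ge\min_im_i$, it is enough to have $0<\Lambda<4m_i$ for all $i$. This amounts to the inequalities
\begin{align*}
5k_1&>2k_2+k_3,& 23k_1&>12k_2+7k_3,\\
14k_2&>9k_1+3k_3,& 20k_2&>5k_1+11k_3,\\
3k_2&>k_1+k_3,& 9k_1+4k_2&>9k_3,\\
11k_3&>7k_1+2k_2,& 17k_3&>k_1+12k_2,
\end{align*}
all of which hold when $\max k_i<\frac76\min k_i$.

Now let $k_1=k_2=1$ and $k_3=k\in(\frac35,2)$, so that all $m_i$ are positive. For $k\ge1$ we have $\lambda=2-k$ and $\Lambda=\frac12(1+3k)$, and $\Lambda<4\lambda$ means that $k<\frac{15}{11}$. For $k\le1$ we have $\lambda=\frac12\sqrt{(3-k)(5k-3)}$ and $\Lambda=3-k$, and $\Lambda<4\lambda$ means that $k>\frac57$.

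\subsubsection*{Step 3:}
Assume \eqref{Range}, and let $u$ be a nonconstant zero-homogeneous minimizer on $\R^3$. Its singular set is a cone of zero length, so its profile is smooth. By Theorem \ref{Main}, the profile is a force-free solution of \eqref{CR} of nonzero degree. By Steps 1 and 2, this degree is $\pm1$. The converse is part \ref{Minimality} of Theorem \ref{Main}. \qed

\section*{Appendix}

Here we evaluate the integral used in Section \ref{ProofHardy}.

\begin{lemmaA}
Let $Y$ be a spherical harmonic of degree $l\in\{0,2,4\}$, and let $f(V)=|V|^{-2}Y(V/|V|)$. Then, for $y\in\Sp$,
\[
\int_{\R^3}\bigl[2f(y)-f(y+a)-f(y-a)\bigr]\frac{\dd a}{|a|^4}=c_l\,Y(y),
\]
where $c_0=0$, $c_2=\frac32\pi^3$ and $c_4=\frac{15}8c_2$. The integral converges absolutely.
\end{lemmaA}

\begin{proof}
The bracket is $O(|a|^2)$ near $a=0$, integrable near $a=\pm y$, and bounded at infinity. This gives absolute convergence. The left-hand side is a constant multiple of $(-\Delta)^{1/2}f(y)$. Since $|V|^{-2}$ is a multiple of the fundamental solution of $(-\Delta)^{1/2}$ in $\R^3$, we have $c_0=0$.

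For general $l$, the integral is unchanged if $Y$ is averaged over the rotations about $y$. This replaces $Y(v)$ by $Y(y)P_l(v\cdot y)$, where $P_l$ is the Legendre polynomial. After subtracting the identity for $l=0$, we obtain
\[
c_l=2\int_{\R^3}\frac{1-P_l(y\cdot V/|V|)}{|V|^2\,|V-y|^4}\,\dd V
=4\pi\int_0^\pi\bigl(1-P_l(\cos\beta)\bigr)I(\beta)\sin\beta\,\dd\beta ,
\]
where
\[
I(\beta)=\int_0^\infty\frac{\dd s}{(1+s^2-2s\cos\beta)^2}=\frac{\pi-\beta+\sin\beta\cos\beta}{2\sin^3\beta}.
\]
As $P_l$ is even, we may replace $I(\beta)$ by $\frac12(I(\beta)+I(\pi-\beta))=\pi/(4\sin^3\beta)$. Thus
\[
c_l=\pi^2\int_0^\pi\frac{1-P_l(\cos\beta)}{\sin^2\beta}\,\dd\beta .
\]
The integrand equals $\frac32$ for $l=2$, and $\frac18(35\cos^2\beta+5)$ for $l=4$. Hence $c_2=\frac32\pi^3$ and $c_4=\frac{45}{16}\pi^3$.
\end{proof}

\end{document}
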